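\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Short proofs of the stability of odd-odd vortex quadrupoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76B47}
\keywords{Vortex stability, point vortex, Lamb dipole, rearrangement inequality}

\begin{abstract}
Choi, Jeong and Yao proved that a concentrated, nearly radial vortex in a quadrant stays nearly radial, and stays near a point vortex orbit, for all $t\in\R$. We give a short self-contained proof, which also yields explicit rates. Jensen's inequality bounds the distance from the radial profile by the change in a single concave function of the center of mass. That change is controlled by one Gronwall estimate and the monotonicity of the first moment. Beyond the basic theory of the Euler equations, the proof quotes only the Riesz rearrangement inequality. We also give a short proof of their theorem on two receding Lamb dipoles, without assuming the stability theory of a single dipole.
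\end{abstract}

\maketitle

\section{Introduction}

Round vortices and traveling dipoles are among the most persistent structures in planar ideal flow. The classical explanation is that they maximize the kinetic energy among vorticities with the same conserved quantities. This does not apply directly to a quadrupole which is odd in both variables, since the energy problem in a quadrant has no maximizer. Choi, Jeong and Yao \cite{CJY} nevertheless proved two stability theorems for such quadrupoles, by supplementing the energy with information on how the vorticity moves. The purpose of this paper is to give simpler proofs of both.

\subsection{Main results}
We consider the Euler equations on $\R^2$,
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(z)=\frac{(-z_2,z_1)}{2\pi|z|^2},
\end{equation}
with data in $\cX:=\{\omega\in L^1\cap L^\infty(\R^2): |x|\omega\in L^1\}$. Throughout, $\omega_0$ is \emph{odd-odd}, that is, odd in each of $x_1$ and $x_2$, and it is non-negative in $Q:=(0,\infty)^2$. We write
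\[
\rho(t):=\omega(t)\one_Q,\qquad X(t):=\int x\,\rho(x,t)\,dx .
\]

Let $c_L$ be the first positive zero of the Bessel function $J_1$. In polar coordinates, the Lamb dipole is
\[
\omega_L=-\frac{2c_L}{J_0(c_L)}J_1(c_Lr)\sin\theta\;\one_{\{r<1\}} .
\]
The first theorem concerns two such dipoles moving apart. It uses the norm
\[
\|f\|_Q:=\|f\|_{L^1(Q)}+\|f\|_{L^2(Q)}+\|x_2f\|_{L^1(Q)}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CJY}}]\label{thm:lamb}
Given $\varepsilon>0$, there are $\delta,d_0>0$ with the following property. If $d\ge d_0$ and $\|\rho_0-\omega_L(\cdot-de_1)\|_Q\le\delta$, then for each $t\ge0$ there is $\tau(t)\ge1$ such that
\[
\|\rho(t)-\omega_L(\cdot-\tau(t)e_1)\|_Q\le\varepsilon .
\]
\end{theorem}

The second theorem, which is our main concern, treats concentrated vortices in both directions of time. Denote by $f^*$ the symmetric decreasing rearrangement of $f$, and set
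\[
h(x):=\frac{x_1x_2}{|x|},\qquad \cO_{pv}(p):=\{x\in Q: h(x)=h(p)\}.
\]
The curve $\cO_{pv}(p)$ is the orbit of a point vortex in $Q$ passing through $p$.

\begin{theorem}\label{thm:main}
Given $A\ge1$ and $p\in Q$, there are $C,\delta_0>0$ with the following property. If $0<\delta<\delta_0$ and
\begin{equation}\label{eq:data}
\int\rho_0=1,\qquad \supp\rho_0\subset B(p,\delta),\qquad 0\le\rho_0\le A\delta^{-2},\qquad \|\rho_0-\rho_0^*(\cdot-p)\|_{L^1}\le\delta,
\end{equation}
then for all $t\in\R$,
\[
\inf_{a\in\R^2}\|\rho(t)-\rho_0^*(\cdot-a)\|_{L^1}\le\frac{C}{|\log\delta|},\qquad
\dist\big(X(t),\cO_{pv}(p)\big)\le\frac{C}{|\log\delta|^2}.
\]
\end{theorem}

Both bounds are below any prescribed $\varepsilon$ once $\delta<\delta_0(\varepsilon,A,p)$, which is the statement of \cite[Theorem 1.2]{CJY}. The result for circular patches \cite[Corollary 1.3]{CJY} follows by scaling.

\subsection{Discussion}
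The idea of combining energy conservation with the moment monotonicity of Iftimie--Sideris--Gamblin \cite{ISG} is due to \cite{CJY}, as is the use of Jensen's inequality on a bound for the kernel. We keep these ideas. The differences are as follows.

\begin{itemize}
\item For concentrated vortices, \cite{CJY} estimates the half-plane Green function by a four-case argument. This gives stability only once the vortex is far along the horizontal axis. The vortex is brought there by the support confinement theorem of Marchioro--Pulvirenti \cite{MP93}, and a second energy argument covers the intervening times. We use the Green function of the quadrant itself, so that one energy inequality covers all $t\in\R$, and we do not need confinement of the support.

\item For Lamb dipoles, \cite{CJY} quotes the compactness and uniqueness theorems of Abe--Choi \cite{AC}, which rest on concentration-compactness and on a symmetry theorem for a semilinear equation. We prove what is needed by rearrangement in $\R^4$. The statement we obtain, Proposition~\ref{prop:compact}, is known; see \cite{AC,ACJ}.

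\item The quantitative rearrangement inequality of Yan--Yao \cite{YY} is quoted in \cite{CJY}. We include a short proof of the two cases we use. It follows their plan of subtracting a quadratic kernel and passing to second moments, for which see also Lemou \cite{Lemou}. An extra term in the kernel replaces their case distinction and their relocation of distant mass.
\end{itemize}

Several other ingredients have precedents. Gronwall estimates for the moment of inertia go back to Marchioro--Pulvirenti \cite{MP83,MP93}. A truncated moment is used by Rosenzweig \cite{Ros}, following Marchioro. The variational characterization of the Lamb dipole is due to Burton \cite{B96,B05}. Its lifting to $\R^4$ is used in \cite{B96,AC}, and a lifted vorticity is rearranged in the three transverse variables in \cite{Sad}. Proving compactness first for the rearranged sequence is the scheme of Burchard--Guo \cite{BG}. The proof of Lemma~\ref{lem:radial} is in the spirit of Carlen--Loss \cite{CL}.

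Among later works, Cao--Wang \cite{CW} use energy conservation to control the rearrangement deficit of a vortex trapped near a minimum of the Robin function of a bounded domain. Abe--Jeong--Yao \cite{AJY} treat several Lamb dipoles, and Li--Song--Zhou \cite{LSZ} obtain quantitative stability for a single one.

\subsection{Overview of the proof strategy}\ 

\smallskip
\noindent\textbf{A pair of Lamb dipoles} (Theorem~\ref{thm:lamb}).
The quadrant energy is at most the half-plane energy, and the impulse $X_2$ does not increase. Hence $\rho(t)$ nearly maximizes the half-plane energy under bounds on impulse and enstrophy. In $\R^4$, these three quantities become the Newtonian energy, the $L^1$ norm and the squared $L^2$ norm. The maximizer is then identified as the first Dirichlet eigenfunction of a ball.

\smallskip
\noindent\textbf{Concentrated vortices} (Theorem~\ref{thm:main}).
The point vortex invariant $h$ is \emph{concave}, and the Green function of $Q$ is at most $\log(1+h(x+y)/|x-y|)$. With Jensen's inequality, this gives
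\[
c\inf_a\|\rho(t)-\rho_0^*(\cdot-a)\|_{L^1}^2\le h(X(t))-h(p)+C\delta\qquad\text{for all }t\in\R .
\]
Both conclusions therefore follow from an upper bound on $h(X(t))$. For $|t|\le c|\log\delta|$, a Gronwall estimate keeps $X(t)$ near the point vortex. For the remaining times we use $h(X)\le\min\{X_1,X_2\}$ and the monotonicity of $X_1$ and $X_2$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains two lemmas common to both proofs. Theorem~\ref{thm:lamb} is proved in Section~\ref{sec:lamb} and Theorem~\ref{thm:main} in Section~\ref{sec:conc}. Neither of these two sections uses the other.

\section{Monotonicity and rearrangement}\label{sec:prelim}

\subsection{Notations}
We write $\|\cdot\|_q$ for the $L^q$ norm, $B_r:=B(0,r)$, and $\log_+:=\max\{\log,0\}$. We also set $\bar y:=(y_1,-y_2)$ and $\tilde y:=(-y_1,y_2)$.

We use the following standard facts on Yudovich solutions (see \cite{MB}). The solution is global, odd-odd, and remains in $\cX$. The velocity is continuous and satisfies $\|u\|_\infty\le C\|\omega\|_1^{1/2}\|\omega\|_\infty^{1/2}$. Its flow preserves area, leaves $Q$ invariant and transports $\rho$, so that $\rho(t)^*=\rho_0^*$. The kinetic energy is conserved.

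By symmetry, the velocity in $Q$ is
\begin{equation}\label{eq:BS}
u(x)=\int\big(K(x-y)+V(x,y)\big)\rho(y)\,dy,\qquad V(x,y):=K(x+y)-K(x-\bar y)-K(x-\tilde y).
\end{equation}
The kinetic energy is a constant multiple of $E[\rho]:=\iint G(x,y)\rho(x)\rho(y)\,dx\,dy$, where
\begin{equation}\label{eq:G}
G(x,y):=\log\frac{|x-\bar y|\,|x-\tilde y|}{|x-y|\,|x+y|}
=\frac12\log\Big(1+\frac{16x_1x_2y_1y_2}{|x-y|^2|x+y|^2}\Big).
\end{equation}
The second formula follows from $|x-\bar y|^2=|x-y|^2+4x_2y_2$ and $|x-\tilde y|^2=|x+y|^2-4x_2y_2$.

\subsection{Monotonicity of the first moment}

\begin{lemma}[\cite{ISG}]\label{lem:mono}
$X_1$ is non-decreasing and $X_2$ is non-increasing on $\R$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:BS} into $\dot X=\int u\rho$. Each kernel is at most $|x-y|^{-1}$ in size on $Q\times Q$, so the integrals converge absolutely. The terms which are antisymmetric in $(x,y)$ drop out, leaving
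\[
\dot X=\frac1{2\pi}\iint\Big(\frac{x_2+y_2}{|x-\bar y|^2}-\frac{x_2+y_2}{|x+y|^2},\ \ \frac{x_1+y_1}{|x+y|^2}-\frac{x_1+y_1}{|x-\tilde y|^2}\Big)\rho(x)\rho(y)\,dx\,dy .
\]
On $Q\times Q$, both $|x-\bar y|$ and $|x-\tilde y|$ are at most $|x+y|$.
\end{proof}

\subsection{Stability of the Riesz inequality}
For $f\ge0$ on $\R^N$, let $\cE_k[f]:=\iint k(|x-y|)f(x)f(y)\,dx\,dy$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} says that $\cE_k[f]\le\cE_k[f^*]$ when $k$ is non-increasing and vanishes at infinity.

\begin{lemma}[cf.\ \cite{YY}]\label{lem:riesz}
Let $N=2$ and $k(s)=\log_+(6/s)$, or let $N=4$ and $k(s)=s^{-2}$. If $f$ is a probability density on $\R^N$ with $f\le A$ and $|\{f>0\}|\le|B_1|$, then, with an absolute constant $C$,
\[
\inf_{a\in\R^N}\|f-f^*(\cdot-a)\|_1^2\le CA\big(\cE_k[f^*]-\cE_k[f]\big).
\]
\end{lemma}

\begin{proof}
Put
\[
w(s):=\min\{s,6\}^2+4\min\{(s-2)_+,1\},\qquad \psi(x):=\min\{|x|^2,1\}.
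\]
The function $w$ is Lipschitz and equals $40$ on $[6,\infty)$, while $k'\le-1/108$ on $(0,6)$. So for a small absolute $\kappa>0$, the Riesz inequality applies to $k+\kappa(w-40)$. It gives
\begin{equation}\label{eq:r1}
\cE_k[f^*]-\cE_k[f]\ge\kappa\big(\cE_w[f]-\cE_w[f^*]\big).
\end{equation}
Since $f^*$ is radial and vanishes outside $B_1$, and $w(s)=s^2$ on $[0,2]$, we have $\cE_w[f^*]=2\int\psi f^*$.

To bound $\cE_w[f]$ from below, choose $b\in\R^N$ such that
\[
m:=\int_{|x-b|\ge3}f(x)\,dx\le\iint_{|x-y|\ge3}f(x)f(y)\,dx\,dy<1.
\]
This is possible because the double integral is an average of the single integral over $b$. Let $g:=f\one_{B(b,3)}$, and translate $f$ so that the center of mass of $g$ is the origin. With $\mu:=\int\psi f\le1$, we get
\[
\cE_w[f]\ge\iint|x-y|^2g(x)g(y)\,dx\,dy+4m=2(1-m)\int|x|^2g+4m\ge2(1-m)(\mu-m)+4m\ge2\mu .
\]
Hence the right side of \eqref{eq:r1} is at least $2\kappa\int\psi\,(f-f^*)$.

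For $0<\lambda<A$, let $U=\{f>\lambda\}$ and $B_r=\{f^*>\lambda\}$, so that $r\le1$ and $|U|=|B_r|$. Set $\ell(\lambda):=|B_r\setminus U|$. We have $\psi\ge r^2$ outside $B_r$, and $|\{x\in B_r:r^2-|x|^2<s\}|\le\pi^2s$ for $s>0$. Therefore
\[
\int_U\psi-\int_{B_r}\psi\ge\int_{B_r\setminus U}(r^2-|x|^2)\,dx\ge\int_0^\infty\big(\ell(\lambda)-\pi^2s\big)_+ds=\frac{\ell(\lambda)^2}{2\pi^2}.
\]
Integrating in $\lambda$ and using the Cauchy--Schwarz inequality, we conclude that
\[
\|f-f^*\|_1^2=\Big(2\int_0^A\ell(\lambda)\,d\lambda\Big)^2\le8\pi^2A\int\psi\,(f-f^*).\qedhere
\]
\end{proof}

\section{Stability of two receding Lamb dipoles}\label{sec:lamb}

\subsection{The Lamb dipole in four dimensions}
In this section we restrict $\omega_L$ to $\R^2_+=\{x_2>0\}$. For $f$ on $\R^2_+$, set $\|f\|_*:=\|f\|_2+\|x_2f\|_1$ and
\[
E_+[f]:=\iint G_+(x,y)f(x)f(y)\,dx\,dy,\qquad G_+(x,y):=\log\frac{|x-\bar y|}{|x-y|}\ge0 .
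\]
The \emph{lift} of $f$ is the function $F(\xi):=f(\xi_1,|\xi'|)/|\xi'|$ of $\xi=(\xi_1,\xi')\in\R\times\R^3$. Its Newtonian energy is
\[
D[F]:=\iint\frac{F(\xi)F(\eta)}{4\pi^2|\xi-\eta|^2}\,d\xi\,d\eta .
\]
For a unit vector $e\in\R^3$, direct integration gives
\[
\int_{S^2}\frac{d\sigma(\theta)}{(x_1-y_1)^2+|x_2e-y_2\theta|^2}=\frac{2\pi}{x_2y_2}G_+(x,y).
\]
Thus, in polar coordinates for $\xi'$ and $\eta'$,
\begin{equation}\label{eq:lift}
\|F\|_1=4\pi\|x_2f\|_1,\qquad\|F\|_2^2=4\pi\|f\|_2^2,\qquad D[F]=2E_+[f].
\end{equation}

The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} says that the bilinear form of $D$ is bounded on $L^{4/3}(\R^4)$, which contains $L^1\cap L^2$. So $D$ is Lipschitz on bounded subsets of $L^{4/3}$, and
\begin{equation}\label{eq:bilinear}
\iint G_+(x,y)|f_1(x)||f_2(y)|\,dx\,dy\le C\|f_1\|_*\|f_2\|_* .
\end{equation}

The lift of $\omega_L$ is
\[
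F_L(\xi)=-\frac{2c_L}{J_0(c_L)}\frac{J_1(c_L|\xi|)}{|\xi|}\one_{B_1}(\xi).
\]
This is a positive first Dirichlet eigenfunction of $B_1\subset\R^4$, with the simple eigenvalue $c_L^2$. The identities $\int_0^1r^2J_1(c_Lr)\,dr=-J_0(c_L)/c_L$ and $\int_0^1rJ_1(c_Lr)^2dr=J_0(c_L)^2/2$ give the first two of the values
\[
\|F_L\|_1=4\pi^2,\qquad\|F_L\|_2=2\pi c_L,\qquad D[F_L]=8\pi^2 .
\]
For the third, the Newtonian potential of $F_L$ equals $|\xi|^{-2}$ outside $B_1$, and hence equals $1+c_L^{-2}F_L$ inside.

\begin{lemma}\label{lem:radial}
If $F\ge0$ is radial on $\R^4$, with $\|F\|_1\le4\pi^2$, $\|F\|_2\le2\pi c_L$ and $D[F]\ge8\pi^2$, then $F=F_L$.
\end{lemma}

\begin{proof}
The potential $\varphi:=(4\pi^2|\cdot|^2)^{-1}*F$ is radially non-increasing and vanishes at infinity. It satisfies $D[F]=\int\varphi F=\int|\nabla\varphi|^2$. Since $D[F]>\|F\|_1$, the set $\{\varphi>1\}$ is a ball $B_R$ with $R>0$, and $v:=(\varphi-1)_+\in H^1_0(B_R)$. Applying the Cauchy--Schwarz inequality to $1=\int_R^\infty|\varphi'|\,dr$ gives $\int_{|\xi|>R}|\nabla\varphi|^2\ge4\pi^2R^2$. Therefore
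\begin{align*}
8\pi^2\le2\int\varphi F-\int|\nabla\varphi|^2
&\le2\|F\|_1+2\int vF-\int|\nabla v|^2-4\pi^2R^2\\
&\le2\|F\|_1+2\int vF-\frac{c_L^2}{R^2}\int v^2-4\pi^2R^2\\
&\le2\|F\|_1+R^2\big(c_L^{-2}\|F\|_2^2-4\pi^2\big)\le8\pi^2 .
\end{align*}
Equality must hold throughout. So $v$ is a first eigenfunction of $B_R$, $F=c_L^2R^{-2}v$, and $F$ has the same $L^1$ and $L^2$ norms as $F_L$. Thus $F=\beta F_L(\cdot/R)$ with $\beta R^4=\beta R^2=1$, that is, $\beta=R=1$.
\end{proof}

\subsection{Compactness on the half-plane}

\begin{proposition}\label{prop:compact}
Let $f_n\ge0$ on $\R^2_+$ satisfy
\[
\limsup\|x_2f_n\|_1\le\|x_2\omega_L\|_1,\qquad\limsup\|f_n\|_2\le\|\omega_L\|_2,\qquad\liminf E_+[f_n]\ge E_+[\omega_L].
\]
Then, along a subsequence, $\|f_n-\omega_L(\cdot-\tau_ne_1)\|_*\to0$ for some $\tau_n\in\R$.
\end{proposition}

\begin{proof}
Let $F_n$ be the lift of $f_n$. The $L^1$ and $L^2$ bounds give $F_n^*\le C\min\{|\xi|^{-2},|\xi|^{-4}\}\in L^{4/3}(\R^4)$. By Helly's selection theorem and dominated convergence, a subsequence of $F_n^*$ converges a.e.\ and in $L^{4/3}$ to a radial function $F$. The Riesz inequality gives $D[F]=\lim D[F_n^*]\ge\limsup D[F_n]\ge8\pi^2$. So $F=F_L$, by Fatou's lemma and Lemma~\ref{lem:radial}. No norm is lost in the limit, whence
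\begin{equation}\label{eq:star}
F_n^*\to F_L\ \text{ in }L^1\cap L^2,\qquad D[F_n^*]-D[F_n]\to0 .
\end{equation}

We truncate in order to apply Lemma~\ref{lem:riesz}. Let $s_n$ be the value of $F_n^*$ on $\partial B_1$. Since $F_n^*\ge s_n$ in $B_1$ and $F_L$ vanishes continuously on $\partial B_1$, we have $s_n\to0$. Set
\[
H_n:=\min\{(F_n-s_n)_+,\|F_L\|_\infty\}.
\]
Then $H_n^*$ is the same truncation of $F_n^*$. It vanishes outside $B_1$ and converges to $F_L$ boundedly and a.e. By equimeasurability, $\|F_n-H_n\|_q=\|F_n^*-H_n^*\|_q\to0$ for $q=1,2$. So \eqref{eq:star} gives $D[H_n^*]-D[H_n]\to0$.

Lemma~\ref{lem:riesz}, applied to $H_n/\|H_n\|_1$, now provides $a_n=(\tau_n,a_n')\in\R\times\R^3$ with $H_n-H_n^*(\cdot-a_n)\to0$ in $L^1$. The same holds in $L^2$ by boundedness. Hence $F_n-F_L(\cdot-a_n)\to0$ in $L^1\cap L^2$. As $F_n$ is even in $\xi'$, it follows that $\|F_L(\cdot+(0,2a_n'))-F_L\|_1\to0$, which forces $a_n'\to0$. We may therefore replace $a_n'$ by $0$, and \eqref{eq:lift} finishes the proof.
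\end{proof}

\subsection{Proof of Theorem~\ref{thm:lamb}}
Suppose that the theorem fails for some $\varepsilon>0$. Then there are $d_n\to\infty$, solutions $\rho_n$ and times $t_n\ge0$ such that, with $g_n:=\omega_L(\cdot-d_ne_1)$ and $f_n:=\rho_n(t_n)$,
\begin{equation}\label{eq:contra}
\|\rho_n(0)-g_n\|_Q\to0,\qquad\|f_n-\omega_L(\cdot-\tau e_1)\|_Q>\varepsilon\quad\text{for all }\tau\ge1 .
\end{equation}
On $Q\times Q$ we have $0\le G(x,y)=G_+(x,y)-G_+(x,\tilde y)\le G_+(x,y)$. So $E[\rho_n(0)]-E[g_n]\to0$ by \eqref{eq:bilinear}. Also $E[g_n]\to E_+[\omega_L]$, because $G_+(x,\tilde y)\le2x_2y_2/|x-\tilde y|^2=O(d_n^{-2})$ for $x,y\in\supp g_n$. The conservation laws and Lemma~\ref{lem:mono} now give
\begin{gather*}
E_+[f_n]\ge E[f_n]=E[\rho_n(0)]\to E_+[\omega_L],\\
\|x_2f_n\|_1\le\|x_2\rho_n(0)\|_1\to\|x_2\omega_L\|_1,\qquad\|f_n\|_q\to\|\omega_L\|_q\quad(q=1,2).
\end{gather*}
By Proposition~\ref{prop:compact}, $\|f_n(\cdot+\tau_ne_1)-\omega_L\|_*\to0$ along a subsequence. The convergence also holds in $L^1(\R^2_+)$, since it holds in $L^1$ of the half-disc supporting $\omega_L$ and the total masses converge. Finally, $f_n$ vanishes for $x_1<0$, so $\liminf\tau_n\ge1$. Replacing $\tau_n$ by $\max\{\tau_n,1\}$ changes it by $o(1)$, and we contradict \eqref{eq:contra}.\qed

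\section{Global stability of concentrated vortices}\label{sec:conc}

In this section we assume \eqref{eq:data}, with $\delta$ small in terms of $A$ and $p$, and we set $h_0:=h(p)$. The constants $c,C>0$ depend only on $A$ and $p$.

The function $h=(x_1^{-2}+x_2^{-2})^{-1/2}$ is positive and homogeneous of degree one on $Q$. Its superlevel sets are convex, so it is concave. In polar coordinates $\nabla h=(\sin^3\theta,\cos^3\theta)$, and we have
\begin{equation}\label{eq:h}
h(x)\le\min\{x_1,x_2\},\qquad|\nabla h|\le1,\qquad\dist(x,\cO_{pv}(p))\le2|h(x)-h_0| .
\end{equation}
For the last bound, note that along each line of direction $(1,1)$ in $Q$, $h$ increases from $0$ to $\infty$ at rate at least $1/2$ per unit length.

\subsection{The energy inequality}

\begin{proposition}\label{prop:energy}
For all $t\in\R$,
\[
c\inf_{a\in\R^2}\|\rho(t)-\rho_0^*(\cdot-a)\|_1^2\le h(X(t))-h_0+C\delta .
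\]
\end{proposition}

\begin{proof}
Let $S[f]:=\iint\log_+\frac{6\delta}{|x-y|}\,f(x)f(y)\,dx\,dy$. Using $4x_iy_i\le(x_i+y_i)^2$ in \eqref{eq:G}, and then $1+ab\le\max\{a,1\}(1+b)$ for $a,b\ge0$, we find that on all of $Q\times Q$,
\[
G(x,y)\le\log\Big(1+\frac{h(x+y)}{|x-y|}\Big)\le\log_+\frac{6\delta}{|x-y|}+\log\Big(1+\frac{h(x+y)}{6\delta}\Big).
\]
The last term is a concave function of $x+y$, and $x+y$ has mean $2X(t)$ under $\rho(t)\otimes\rho(t)$. By Jensen's inequality,
\begin{equation}\label{eq:upper}
E[\rho(t)]\le S[\rho(t)]+\log\frac{h(X(t))+3\delta}{3\delta}.
\end{equation}

For $x,y\in B(p,\delta)$ we have $|x-y|<6\delta$ and $|x-\bar y||x-\tilde y|/|x+y|=2h_0+O(\delta)$. Hence
\begin{equation}\label{eq:lower}
E[\rho_0]\ge S[\rho_0]+\log\frac{h_0}{3\delta}-C\delta .
\end{equation}
Moreover, \eqref{eq:data} gives
\[
|S[\rho_0]-S[\rho_0^*]|\le\|\rho_0-\rho_0^*(\cdot-p)\|_1\cdot2A\delta^{-2}\int\log_+\frac{6\delta}{|z|}\,dz\le36\pi A\delta .
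\]
Since $E[\rho(t)]=E[\rho_0]$, we may combine this with \eqref{eq:upper} and \eqref{eq:lower} to obtain
\[
S[\rho_0^*]-S[\rho(t)]\le\log\frac{h(X(t))+3\delta}{h_0}+C\delta\le\frac{h(X(t))-h_0}{h_0}+C\delta .
\]
Now apply Lemma~\ref{lem:riesz} to $f(x)=\delta^2\rho(\delta x,t)$, for which $\cE_k[f]=S[\rho(t)]$ and $\cE_k[f^*]=S[\rho_0^*]$.
\end{proof}

\subsection{Following the point vortex}
Let $Z(t)$ be the point vortex starting from $p$:
\[
\dot Z=V(Z,Z)=\frac{h(Z)^2}{4\pi}\big(Z_2^{-3},-Z_1^{-3}\big),\qquad Z(0)=p .
\]
This flow conserves $Z_1^{-2}+Z_2^{-2}$. So $h(Z)=h_0$, $Z_1,Z_2\ge h_0$ and $|\dot Z|\le C$, and $Z$ exists for all times. For $t>0$ we have $Z_2\le p_2$, hence $Z_1\ge ct$, and so $h_0^{-2}-Z_2^{-2}=Z_1^{-2}\le Ct^{-2}$. Arguing in the same way for negative times, we get
\begin{equation}\label{eq:asymp}
Z_2(t)\le h_0+Ct^{-2},\qquad Z_1(-t)\le h_0+Ct^{-2}\qquad(t>0).
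\end{equation}

\begin{proposition}\label{prop:track}
There is $C_1=C_1(A,p)$ such that $|X(t)-Z(t)|\le C_1\delta e^{C_1|t|}$ for all $t\in\R$.
\end{proposition}

\begin{proof}
Fix $\chi\in C^\infty(\R^2)$, positive away from the origin, with $\chi(z)=|z|^2$ for $|z|\le h_0/4$ and $\chi(z)=h_0^2$ for $|z|\ge h_0/2$. Then $\chi(z)$ is comparable to $\min\{|z|,1\}^2$, and $|\nabla\chi|\le C\sqrt\chi$. Set
\[
\phi(x):=\chi(x-Z(t)),\qquad I(t):=\int\phi(x)\rho(x,t)\,dx .
\]
We have $\dot I=\int\nabla\phi\cdot(u-\dot Z)\rho$. By \eqref{eq:BS} and the oddness of $K$,
\[
\dot I=\iint\Big[\tfrac12\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot K(x-y)+\nabla\phi(x)\cdot\big(V(x,y)-V(Z,Z)\big)\Big]\rho(x)\rho(y)\,dx\,dy .
\]
We claim that both terms in the bracket are at most $C(\phi(x)+\phi(y))$ in size.
\begin{itemize}
\item The first term is bounded, since $\nabla\phi$ is Lipschitz. It vanishes when $x,y\in B(Z,h_0/4)$, because $z\cdot K(z)=0$. For all other pairs, $\phi(x)+\phi(y)\ge c$.
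\item The second term vanishes unless $x\in B(Z,h_0/2)$, in which case $x_1,x_2\ge h_0/2$. On the convex set $[h_0/2,\infty)^2\times Q$, each of $|x+y|$, $|x-\bar y|$, $|x-\tilde y|$ is at least $h_0/2$. So $V$ is bounded and Lipschitz there, and $|V(x,y)-V(Z,Z)|\le C(\sqrt{\phi(x)}+\sqrt{\phi(y)})$. It remains to multiply by $|\nabla\phi(x)|\le C\sqrt{\phi(x)}$.
\end{itemize}
Thus $|\dot I|\le CI$. Since $I(0)\le\delta^2$, Gronwall's inequality gives $I(t)\le\delta^2e^{C|t|}$.

To pass to the center of mass, note that $\|u\|_\infty\le C/\delta$. So on $\supp\rho(t)$ we have $|x-Z(t)|\le L:=C(1+|t|)/\delta$. Treating $|x-Z|\le1$ and $|x-Z|>1$ separately, we get $|x-Z|\le C\sqrt\phi+CL\phi$ on this set. Therefore
\[
|X(t)-Z(t)|\le C\sqrt{I(t)}+CL\,I(t)\le C_1\delta e^{C_1|t|}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $T:=|\log\delta|/(2C_1)$, so that $|X(t)-Z(t)|\le C_1\sqrt\delta$ for $|t|\le T$. By \eqref{eq:h} and Lemma~\ref{lem:mono},
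\begin{align*}
h(X(t))&\le h(Z(t))+C_1\sqrt\delta=h_0+C_1\sqrt\delta&&\text{for }|t|\le T,\\
h(X(t))&\le X_2(t)\le X_2(T)\le Z_2(T)+C_1\sqrt\delta&&\text{for }t\ge T,\\
h(X(t))&\le X_1(t)\le X_1(-T)\le Z_1(-T)+C_1\sqrt\delta&&\text{for }t\le-T.
\end{align*}
In view of \eqref{eq:asymp}, we have $h(X(t))\le h_0+C|\log\delta|^{-2}$ for every $t\in\R$. Proposition~\ref{prop:energy} then gives the first estimate of the theorem. The left side in that proposition is non-negative, so it also gives $h(X(t))\ge h_0-C\delta$. Hence $|h(X(t))-h_0|\le C|\log\delta|^{-2}$, and the second estimate follows from \eqref{eq:h}.\qed

\end{document}
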